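\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\im{\operatorname{Im}}
\def\re{\operatorname{Re}}
\def\diag{\operatorname{diag}}
\def\tr{\operatorname{tr}}
\def\Tr{\operatorname{Tr}}
\def\spn{\operatorname{span}}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\cT{\mathcal T}
\def\ft{\mathfrak t}

\begin{document}

\begin{center}
{\Large\bf On the Spectrum of the $3$-wave and $N$-wave Lax Operators with Constant Boundary Conditions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent The Lax operators of the non-explosive $N$-wave equations are studied on bounded backgrounds. The non-real eigenvalues are identified with the zeroes of a conserved analytic function, which also bounds the resolvent with a constant independent of the potential. The sum of their imaginary parts is bounded, with the optimal constant, by a Manley--Rowe integral that does not involve the background. All constant boundary conditions for which the non-real spectrum is discrete are determined. For the 3-wave equations the behaviour of the scattering matrix at the end-points of the lacuna is found under a first moment condition.
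\end{abstract}

\section{Introduction}

The resonant interaction of three wave packets is governed by the system
\begin{equation}\label{3w}\begin{aligned}
ia_1(\partial_t+v_1\partial_x)q_1-\varkappa q_2^*q_3&=0,\\
ia_2(\partial_t+v_2\partial_x)q_2+\varkappa q_1^*q_3&=0,\\
ia_3(\partial_t+v_3\partial_x)q_3+\varkappa q_1q_2&=0,
\end{aligned}\end{equation}
where $a_1,a_2>0$, $a_3=a_1+a_2$, and the asterisk denotes complex conjugation. This system and its $N$-wave generalizations are integrable by the inverse scattering method \cite{ZM,K,NMPZ}. For decaying waves the spectral theory of the Lax operator $L$ is classical \cite{BC,Zhou}.

Gerdjikov and Grahovski \cite{GG1} considered the boundary conditions
\begin{equation}\label{bc}
q_1,q_2\to0,\qquad q_3\to\rho e^{i\phi_\pm},\qquad x\to\pm\infty .
\end{equation}
They outlined the construction of the fundamental analytic solutions (FAS) and described the resolvent and the spectrum of $L$ \cite[Theorem 1]{GG1}. That theorem requires a smooth potential which approaches its limits faster than any power of $x$. It also assumes that the minors of the scattering matrix have finitely many simple zeroes, which can fail already for $\rho=0$ \cite{Zhou}. It estimates neither the resolvent nor the eigenvalues. More general boundary conditions, $N$-wave systems, and the end-points $\lambda=\pm2\rho$ were left open. The sequel \cite{GG2} treats symplectic $N$-wave systems on special backgrounds, with the same decay assumption.

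The end-points are understood for the scalar nonlinear Schr\"odinger equation \cite{FaTa,DPMV}. For the $3\times3$ Manakov system see \cite{BK}; there too, recent work takes simple zeroes and generic end-point behaviour as hypotheses \cite{ZGLL}.

In this paper we obtain the following results.
\begin{enumerate}
\item Let $q_1,q_2\in L^2$ and let $q_3$ be any bounded function. With no assumption on the zeroes we describe the spectrum and prove
\begin{equation}\label{main}
\|L(\lambda)^{-1}\|\le\frac{C}{\im\lambda\,|S(\lambda)|},\qquad
\sum_{\im\lambda_j>0}\im\lambda_j\le\frac12\int_\R(a_1|q_1|^2+a_2|q_2|^2)\,dx .
\end{equation}
Here $\im\lambda>0$, the $\lambda_j$ are the eigenvalues, $S$ is a conserved analytic function, and $C$ does not depend on the potential. The constant $1/2$ is optimal for every $\rho$. The same results hold for all non-explosive $N$-wave systems (Theorem 1).
\item For these systems and arbitrary constant boundary conditions, the hypothesis of Theorem 1 is also necessary for the non-real spectrum to be discrete (Theorem 2).
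\item For (\ref{bc}) we solve the end-point problem, in both the generic and the resonant case, assuming only a finite first moment (Theorem 3).
\end{enumerate}

On the zero background the second inequality in (\ref{main}) follows from the classical trace identities \cite{NMPZ,FaTa}. For $2\times2$ systems with $L^2$ potentials, their version with a measure appears in \cite{KT}, and perturbation determinants serve as conserved quantities in \cite{KVZ}. To our knowledge the bounds that are uniform in the background are new. They come from comparing $L$ with a self-adjoint realization of the same differential expression in an exponentially weighted space.

Section 2 contains the Lax representation and the Jost solutions. In Section 3 we construct $S$ and prove a monotonicity property of the FAS. Section 4 shows that $S$ is conserved. The spectral theorems are proved in Section 5, and the end-points are treated in Section 6. Section 7 deals with the conserved quantities and the case of equality in (\ref{main}).

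\section{Lax representation and Jost solutions}

Let $J$ and $I$ be real diagonal $n\times n$ matrices with
\[
J_1>\dots>J_k>0>J_{k+1}>\dots>J_n,\qquad 1\le k<n,
\]
and let $Q(x,t)$ have zero diagonal. We do not require $\tr J=0$. The operators
\begin{equation}\label{lax}
L=i\partial_x+U-\lambda J,\qquad M=i\partial_t+[I,Q]-\lambda I,\qquad U=[J,Q],
\end{equation}
commute if and only if $Q$ solves the $N$-wave equations
\begin{equation}\label{nw}
i[J,Q_t]-i[I,Q_x]+[[I,Q],[J,Q]]=0 .
\end{equation}
Throughout we impose the reduction
\begin{equation}\label{red}
Q^\dag=-BQB,\qquad B=\diag(\mathbf 1_p,-\mathbf 1_{n-p}),
\end{equation}
so that $BU$ is Hermitian. Up to sign, these are all the matrices $\diag(\pm1,\dots,\pm1)$ that produce no explosive triad, that is, no $i<j<l$ with $B_{ii}=B_{ll}=-B_{jj}$.

For $n=3$, $p=2$ we have
\begin{equation}\label{Q3}
Q=\begin{pmatrix}0&q_1&q_3\\-q_1^*&0&q_2\\q_3^*&q_2^*&0\end{pmatrix},
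\end{equation}
and (\ref{nw}) takes the form (\ref{3w}) with $a_1=J_1-J_2$, $a_2=J_2-J_3$. In \cite{GG1} the matrix $Q$ is written as Hermitian. The flow does not preserve that constraint, since the linear terms of (\ref{nw}) would be Hermitian and the quadratic one anti-Hermitian. The sign of $Q_{21}$ in (\ref{Q3}) corrects this without changing the asymptotic operators of \cite{GG1}; see also Remark 1.

The spectrum of $L$ is the set of $\lambda$ for which $L(\lambda):H^1(\R)\to L^2(\R)$ has no bounded inverse $R(\lambda)$. It is the spectrum of the operator $J^{-1}(i\partial_x+U)$, to which multiplicities refer. Operator norms are taken in $L^2$.

If $k=p$, then $BJ>0$ and this operator is self-adjoint with weight $BJ$. Reversing the order of the indices and changing the signs of $J,I,Q,B,\lambda$ replaces $(k,p)$ by $(n-k,n-p)$. So we assume from now on that $k<p$. Put
\[
\cN=\{k+1,\dots,p\},\qquad \cP=\{1,\dots,n\}\setminus\cN,\qquad \sigma=\sum_{j\in\cN}J_j .
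\]
We write $U=U_0+V$, where the \emph{background} $U_0$ is block diagonal and the \emph{coupling} $V$ is block off-diagonal with respect to $\cN$ and $\cP$.

\medskip
{\bf Condition C.1} $U_0\in L^\infty(\R)$ and $V\in L^2(\R)$.
\medskip

Under this condition the quantity
\begin{equation}\label{E}
E=\sum_{i\in\cN,\;j\in\cP}|J_i-J_j|\int_\R|Q_{ij}|^2\,dx
\end{equation}
is finite. For (\ref{Q3}) with $J_2<0$ we have $\cN=\{2\}$. Then C.1 means $q_3\in L^\infty$ and $q_1,q_2\in L^2$, and $E$ is the integral in (\ref{main}).

Set $c=(J_p+J_{p+1})/2$ if $p<n$. If $p=n$, set $c=J_n-1$ and $J_{n+1}=-\infty$. Then
\[
c<0,\qquad K:=B(J-c)>0 .
\]
We write $\tau=\im\lambda$ and $F_\psi=\psi^\dag B\psi$, and we take $\tau>0$ in Sections 2--5. The letter $C$ denotes constants that depend only on $J$ and $p$. If $L\psi=0$, then for every real $s$
\begin{equation}\label{flux}
\big(e^{-2\tau sx}F_\psi\big)'=2\tau e^{-2\tau sx}\,\psi^\dag B(J-s)\psi .
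\end{equation}
The equation $L_0\psi=0$, where $L_0=L-V$, splits into an $\cN$-block and a $\cP$-block. The usual Weyl argument applies to the latter.

\medskip
{\bf Lemma 1.} {\it The spaces $D_\mp$ of solutions of the $\cP$-block with $e^{-\tau sx}\psi\in L^2(\R_\mp)$ do not depend on $s\in(J_{p+1},J_k)$. One has $\dim D_-=k$ and $\dim D_+=n-p$. At every $x$ the form $F$ is positive definite on $D_-$ and negative definite on $D_+$.}

\medskip
{\bf Proof:} On the $\cP$-block $B(J-s)>0$. If $\psi\neq0$ and $e^{-\tau sx}\psi\in L^2(\R_-)$, then $e^{-2\tau sx}F_\psi$ is increasing and integrable at $-\infty$, hence positive. So such solutions form a space of dimension at most $k$.

If $\psi(-m)\in\spn(e_1,\dots,e_k)$, then (\ref{flux}) gives
\[
2\tau\int_{-m}^0e^{-2\tau sx}\psi^\dag B(J-s)\psi\,dx\le|\psi(0)|^2 .
\]
Take bases of these $k$-dimensional spaces that are orthonormal at $x=0$, and let $m\to\infty$ along a convergent subsequence. The limit is a $k$-dimensional space with the required decay for all $s$ at once. The proof for $D_+$ is symmetric. $\blacksquare$
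\medskip

Let $\psi_0=(u_1,u_2,u_3)$ be a fundamental solution of $L_0$ in which the columns of $u_1$ and $u_3$ are bases of $D_-$ and $D_+$, and $u_2(0)=(e_{k+1},\dots,e_p)$. The $\cN$-rows of $u_2$ have determinant $e^{-i\lambda\sigma x}$. By (\ref{flux}), every non-zero $u\in\spn u_2$ satisfies
\begin{equation}\label{mid}
\tau c<\tau J_p\le(\ln|u|)'\le\tau J_{k+1}<0 .
\end{equation}

Suppose that $V$ vanishes for $|x|>x_0$. We define the Jost solutions $\psi_\pm$ of $L$ and the scattering matrix relative to the background by
\[
\psi_\pm=\psi_0\quad\mbox{for }\pm x>x_0,\qquad T=\psi_+^{-1}\psi_-,\qquad\det T=1 .
\]
Let $\psi_-^{[r]}$ be the first $r$ columns of $\psi_-$, let $T_{[r]}$ be the upper left $r\times r$ block of $T$, and put $m_r=\det T_{[r]}$. Lemma 1 and (\ref{mid}) give:
\begin{itemize}
\item the solutions in $L^2(\R_-)$ are spanned by $\psi_-^{[k]}$, and those in $L^2(\R_+)$ by the last $n-k$ columns of $\psi_+$;
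\item the same holds for the conditions $e^{-\tau cx}\psi\in L^2(\R_\mp)$, with $p$ in place of $k$.
\end{itemize}
In particular, for every non-zero $w\in\spn\psi_-^{[p]}$,
\begin{equation}\label{pos}
F_w(x)=2\tau\int_{-\infty}^xe^{2\tau c(x-y)}\,w^\dag Kw\,dy>0 .
\end{equation}

\section{The fundamental analytic solutions of $L$}

Along with $L$ and $L_0$ we consider
\[
\tilde L=e^{i\lambda cx}Le^{-i\lambda cx}=i\partial_x+U-\lambda(J-c),\qquad\tilde L_0=\tilde L-V .
\]
Each of $(\operatorname{sign}J)L_0$, $B\tilde L_0$ and $B\tilde L$ has the form $H-\lambda K'$. Here $K'$ is $|J|$ or $K$, and $H$ is self-adjoint on $H^1$ by the Kato--Rellich theorem. Hence the inverses $R_0,\tilde R_0,\tilde R$ of $L_0,\tilde L_0,\tilde L$ exist and have norm at most $C/\tau$.

With $R_{00}=(i\partial_x-\lambda J)^{-1}$ we have $R_0=R_{00}(1-U_0R_0)$. This gives the Hilbert--Schmidt bound
\begin{equation}\label{HS}
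\|VR_0\|_{\rm HS}\le C\tau^{-1/2}\|V\|_{L^2}\big(1+\|U_0\|_\infty/\tau\big),
\end{equation}
and the same bound holds for $V\tilde R_0$. We may therefore define the regularized determinants
\begin{equation}\label{S}
\Delta={\det}_2(1+VR_0),\qquad\tilde\Delta={\det}_2(1+V\tilde R_0),\qquad S(\lambda)=\frac{\Delta(\lambda)}{\tilde\Delta(\lambda)} .
\end{equation}
Since $\tilde L$ is invertible, $\tilde\Delta\ne0$. Thus $S$ is analytic in $\C_+$.

Part (b) of the next lemma is a formula of Jost--Pais type, compare \cite{GLM}.

\medskip
{\bf Lemma 2.} {\it (a) If $V_m\to V$ in $L^2$, and $U_{0,m}\to U_0$ boundedly almost everywhere, then $\Delta_m\to\Delta$ and $\tilde\Delta_m\to\tilde\Delta$ pointwise in $\C_+$.

(b) If $V$ has compact support, then $\Delta=m_k$ and $\tilde\Delta=m_p$.}

\medskip
{\bf Proof:} (a) We have
\[
V_mR_{0,m}-VR_0=(V_m-V)R_{0,m}+VR_0(U_0-U_{0,m})R_{0,m}.
\]
Both terms tend to zero in Hilbert--Schmidt norm, the first by (\ref{HS}) and the second by dominated convergence. The function ${\det}_2$ is continuous in this norm. The same applies to $\tilde\Delta$.

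(b) Replace $V$ by $zV$, $z\in\C$. Both $\Delta$ and $m_k$ are entire in $z$ and equal $1$ at $z=0$. For small $z$ the resolvent has the kernel
\[
R_z(x,y)=i\big[\theta(y-x)\Pi_z(x)-\theta(x-y)(1-\Pi_z(x))\big]\psi_-(x)\psi_-^{-1}(y),
\]
where $\theta$ is the step function, $\Pi_z=\psi_-^{[k]}T_{[k]}^{-1}\hat\psi$, and $\hat\psi$ consists of the first $k$ rows of $\psi_+^{-1}$. Indeed, $\Pi_z$ projects onto the solutions that decay at $-\infty$ along those that decay at $+\infty$.

The operator $R_z-R_0=-zR_0VR_z$ has a continuous kernel, equal to $i(\Pi_z-\Pi_0)$ on the diagonal. Since $\Pi_0$ is block diagonal, $\tr V\Pi_0=0$. Therefore
\[
\partial_z\ln\Delta=-z\Tr(VR_0VR_z)=i\int\tr(V\Pi_z)\,dx .
\]
The formula $\partial_zT=i\int\psi_+^{-1}V\psi_-\,dx$ gives the same value for $\partial_z\ln m_k$. Hence $\Delta=m_k$ for all $z$. The same argument applied to $\tilde L$ gives $\tilde\Delta=m_p$. $\blacksquare$
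\medskip

For the rest of this section $V$ has compact support. We need the first two block columns of the FAS,
\[
\chi_1=\psi_-^{[k]},\qquad\chi_2=\psi_-^{[p]}\,T_{[p]}^{-1}\begin{pmatrix}0\\ \mathbf 1_{p-k}\end{pmatrix}.
\]
The columns of $\chi_2$ form a basis of the solutions with $\psi\in L^2(\R_+)$ and $e^{-\tau cx}\psi\in L^2(\R_-)$. For some constant matrices $Z,Z_1,Z_3$,
\begin{equation}\label{chi2}
\chi_2=u_1Z_1+u_2Z\quad(x<-x_0),\qquad\chi_2=u_2+u_3Z_3\quad(x>x_0).
\end{equation}
Here $Z$ is the lower right block of $T_{[p]}^{-1}$. By Jacobi's identity, $\det Z=m_k/m_p=S$.

Let $X\subset\C^n$ be a subspace on which $B$ is positive definite. Put $\ft(X)=\sum_i\xi_i^\dag BJ\xi_i$, where $\{\xi_i\}$ is any $B$-orthonormal basis of $X$. This quantity is additive over $B$-orthogonal sums. It obeys the following case of the trace minimum principle for definite pencils \cite{KV}.

\medskip
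{\bf Lemma 3.} {\it If $\dim X=r$, then $\ft(X)\ge J_p+J_{p-1}+\dots+J_{p-r+1}$.}

\medskip
{\bf Proof:} Choose the basis so that it diagonalizes the form $BJ$, with values $t_1\le\dots\le t_r$. The span of $\xi_1,\dots,\xi_i$ contains a vector $\xi\ne0$ whose components with indices $p-i+2,\dots,p$ vanish. Every term of $\xi^\dag B(J-J_{p-i+1})\xi$ is then non-negative. Hence $t_i\ge J_{p-i+1}$. $\blacksquare$
\medskip

For a matrix solution $\Psi$ put $G(\Psi)=\det(\Psi^\dag B\Psi)$. If the columns of $\Psi$ are independent and lie in $\spn\psi_-^{[p]}$, then $G(\Psi)>0$ by (\ref{pos}). Since $(\Psi^\dag B\Psi)'=2\tau\Psi^\dag BJ\Psi$, we also have
\begin{equation}\label{gram}
(\ln G(\Psi))'=2\tau\,\ft(\spn\Psi(x)).
\end{equation}
Define
\[
\alpha(x)=e^{-2\tau\sigma x}G(\chi_2),\qquad\beta(x)=e^{-2\tau\sigma x}\,\frac{G(\psi_-^{[p]})}{G(\chi_1)} .
\]
Let $Y(x)$ be the $B$-orthogonal complement of $\spn\chi_1(x)$ in $\spn\psi_-^{[p]}(x)$. Then
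\begin{equation}\label{ab}
(\ln\alpha)'=2\tau\big(\ft(\spn\chi_2)-\sigma\big),\qquad(\ln\beta)'=2\tau\big(\ft(Y)-\sigma\big).
\end{equation}

{\bf Lemma 4.} {\it For all $x$ one has $\alpha\le1\le\beta$ and
\begin{equation}\label{angle}
\frac{G(\chi_1,\chi_2)}{G(\chi_1)G(\chi_2)}=|S|^2\,\frac\beta\alpha .
\end{equation}
In particular, $|S|\le1$.}

\medskip
{\bf Proof:} By (\ref{ab}) and Lemma 3, both $\alpha$ and $\beta$ are non-decreasing. For $x<-x_0$ we have $\beta=1$. For $x>x_0$, Lemma 1 and (\ref{chi2}) give $0<\chi_2^\dag B\chi_2\le u_2^\dag u_2$, so $\alpha\le1$ there. This proves $\alpha\le1\le\beta$ everywhere.

The matrix $(\chi_1,\chi_2)$ is $\psi_-^{[p]}$ times a block triangular matrix of determinant $\det Z=S$, which gives (\ref{angle}). The left side of (\ref{angle}) is at most $1$ by Fischer's inequality. $\blacksquare$

\section{The time evolution of the scattering data}

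{\bf Proposition 1.} {\it Let $Q$ be a bounded $C^1$ solution of (\ref{nw}), (\ref{red}) on $\R\times[0,t_0]$ that satisfies C.1 at $t=0$. Then it satisfies C.1 for all $t$, and $S(\lambda)$ does not depend on $t$.}

\medskip
{\bf Proof:} The system (\ref{nw}) is semilinear hyperbolic; let $v$ bound its speeds. Each quadratic term in the equation for a coupling entry contains exactly one coupling entry. So $V$ solves a homogeneous linear system with bounded coefficients, and the energy inequality gives
\begin{equation}\label{en}
\|V(t)\|_{L^2(|x|>m)}\le{\rm const}\,\|V(0)\|_{L^2(|x|>m-vt)} .
\end{equation}
In particular C.1 persists.

Suppose first that $V(0)$, and hence $V(t)$, has compact support. Let $\Phi$ solve $M\Phi=0$ with $\Phi(x,0)=\mathbf 1$. It maps solutions of $L$ at time $0$ to solutions at time $t$, and $\Phi^{\pm1}$ are bounded in $x$. So it maps $\spn\chi_2$ at time $0$ onto $\spn\chi_2$ at time $t$.

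Take any basis of $\spn\chi_2$ and multiply the determinant of its $\cN$-rows by $e^{i\lambda\sigma x}$. By (\ref{chi2}), $S$ is the ratio of the values of this function at the far left and at the far right. For large $|x|$ the matrix $\Phi$ is block diagonal, and its $\cN$-block has determinant $\exp(-i\lambda t\sum_{j\in\cN}I_j)$ at both ends. Hence $S$ is constant.

In the general case multiply $V(0)$ by a smooth cut-off equal to $1$ on $[-m,m]$. The resulting solutions $Q_m$ exist and are uniformly bounded on a time interval that depends only on $\sup|Q|$ and the coefficients. They coincide with $Q$ for $|x|\le m-vt$, and $V_m(t)\to V(t)$ in $L^2$ by (\ref{en}). Lemma 2(a) gives the claim on this interval, and finitely many such intervals cover $[0,t_0]$. $\blacksquare$

\section{Spectral properties of the Lax operator}

{\bf Theorem 1.} {\it Let $Q$ satisfy C.1, and let $\lambda_j$ be the zeroes of $S$ in $\C_+$, repeated according to their order. Then
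\begin{enumerate}
\item $|S|\le1$ in $\C_+$. The spectrum of $L$ consists of $\R$ and the points $\lambda_j,\lambda_j^*$. These points are isolated eigenvalues, with algebraic multiplicity equal to the order of the zero;
\item if $\lambda\in\C_+$ and $S(\lambda)\ne0$, then
\begin{equation}\label{res}
\|R(\lambda)\|=\|R(\lambda^*)\|\le\frac{C}{\im\lambda\,|S(\lambda)|},
\end{equation}
where $C$ depends only on $J$ and $p$;
\item there is a finite positive measure $\nu$ on $\R$ such that
\begin{equation}\label{rep}
-\ln|S(\lambda)|=\sum_j\ln\left|\frac{\lambda-\lambda_j^*}{\lambda-\lambda_j}\right|+\int_\R\frac{\im\lambda\;d\nu(s)}{|\lambda-s|^2},
\end{equation}
\begin{equation}\label{sum}
2\sum_j\im\lambda_j+\nu(\R)=E .
\end{equation}
In particular, $\sum_j\im\lambda_j\le E/2$;
\item if $|\im\lambda|>E/2$, then $\|R(\lambda)\|\le2C/(|\im\lambda|-E/2)$.
\end{enumerate}}

{\bf Proof:}
\begin{enumerate}
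\item The bound $|S|\le1$ follows from Lemmas 4 and 2(a).

We use the Weinstein--Aronszajn formula \cite[Sections 3--5]{GLMZ} in the following form. Let $A_0$ be closed, and let $A_1(A_0-\lambda)^{-1}$ be Hilbert--Schmidt on a connected open subset of the resolvent set of $A_0$. Suppose that ${\det}_2(1+A_1(A_0-\lambda)^{-1})$ does not vanish identically there. Then the spectrum of $A_0+A_1$ in this set consists of the zeroes of the determinant, and these are eigenvalues whose algebraic multiplicities are the orders of the zeroes.

For $A_0=J^{-1}(i\partial_x+U_0)$ and $A_1=J^{-1}V$ the determinant is $\Delta$, and $\Delta(i\tau)\to1$ as $\tau\to\infty$ by (\ref{HS}). This settles $\C_+$. The identity $L(\lambda)^\dag=BL(\lambda^*)B$ settles $\C_-$ and gives $\|R(\lambda^*)\|=\|R(\lambda)\|$.

For real $\lambda$ the $\cN$-block has a solution $u$ with $|u|\equiv1$. Take $0\ne\varphi\in C_0^\infty(1,2)$. The functions $m^{-1/2}\varphi(x/m)u(x)$ have constant norm, and their images under $L$ have norm $O(m^{-1/2})$. So $\lambda$ is in the spectrum.

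\item If $V_m\to V$ in $L^2$ and $\Delta(\lambda)\ne0$, then $R_0(1+V_mR_0)^{-1}\to R$ in norm. We may therefore assume that $V$ has compact support.

Let $\Lambda_j=[j/\tau,(j+1)/\tau]$, and let $f$ be supported in $\Lambda_0$ with $\|f\|=1$. The function $\tilde\psi=e^{-i\lambda cx}\tilde Re^{i\lambda cx}f$ satisfies
\begin{equation}\label{tpsi}
L\tilde\psi=f,\qquad\|e^{-\tau cx}\tilde\psi\|\le C/\tau .
\end{equation}
For $x\le0$ it coincides with some $w\in\spn\psi_-^{[p]}$, and $F_w(0)\le C/\tau$ by (\ref{pos}). Since $S\neq0$, we can write $w=w_1+w_2$ with $w_i\in\spn\chi_i$. The function $\tilde\psi-w_2$ equals $w_1$ for $x\le0$ and lies in $H^1$. Hence
\[
Rf=\tilde\psi-w_2 .
\]

Regard $\spn\psi_-^{[p]}(0)$ as a Hilbert space with the form $B$. The squared distance to $\spn\chi_1(0)$ is a quadratic form on $\spn\chi_2(0)$ with eigenvalues in $(0,1]$. Their product is (\ref{angle}), so each of them is at least (\ref{angle}). The same is true with $\chi_1$ and $\chi_2$ exchanged. Consequently
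\begin{equation}\label{F0}
F_{w_i}(0)\le\frac{\alpha(0)}{|S|^2\beta(0)}\,F_w(0),\qquad i=1,2 .
\end{equation}

Apply Lemma 3 to $\C w_1\oplus Y$, and to the $B$-orthogonal complement of $w_2$ in $\spn\chi_2$. For non-zero $w_i$ this gives
\[
\ft(\C w_1)+\ft(Y)\ge J_k+\sigma,\qquad\ft(\spn\chi_2)-\ft(\C w_2)\ge\sigma-J_{k+1}.
\]
By (\ref{gram}) and (\ref{ab}), the function $e^{-2\tau J_kx}\beta F_{w_1}$ is therefore non-decreasing, and $e^{-2\tau J_{k+1}x}F_{w_2}/\alpha$ is non-increasing. Together with (\ref{F0}) and $\alpha\le1\le\beta$ this yields
\[
F_{w_1}(x)\le\frac{Ce^{2\tau J_kx}}{\tau|S|^2}\quad(x\le0),\qquad
F_{w_2}(x)\le\frac{Ce^{2\tau J_{k+1}x}}{\tau|S|^2}\quad(x\ge0).
\]
By (\ref{pos}), $\|w_i\|^2_{L^2(\Lambda_j)}\le C\tau^{-1}F_{w_i}((j+1)/\tau)$. Using (\ref{tpsi}) as well for $j\ge0$, we obtain
\[
\|Rf\|_{L^2(\Lambda_j)}\le\frac{Ce^{-\delta|j|}}{\tau|S|},\qquad\delta=\min(J_k,|J_{k+1}|).
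\]
Translating the potential changes neither $C$ nor $S$. So the part of $R$ from $L^2(\Lambda_l)$ to $L^2(\Lambda_j)$ has norm at most $Ce^{-\delta|j-l|}/(\tau|S|)$. Young's inequality gives (\ref{res}).

\item Let $\lambda=i\tau$ with $\tau\to\infty$. By (\ref{HS}) and $R_0=R_{00}(1-U_0R_0)$,
\[
\ln\Delta=-\tfrac12\Tr(VR_{00})^2+O(\tau^{-3/2}).
\]
The kernel of $R_{00}$ is diagonal. Its entries are $i\theta(y-x)e^{\tau J_j(x-y)}$ for $j\le k$ and $-i\theta(x-y)e^{\tau J_j(x-y)}$ for $j>k$. Hence
\begin{align*}
\tfrac12\Tr(VR_{00})^2&=\sum_{i\le k<j}\iint_{x>y}V_{ij}(x)V_{ji}(y)e^{-\tau(J_i-J_j)(x-y)}\,dx\,dy\\
&=\frac1\tau\sum_{i\le k<j}\int\frac{V_{ij}V_{ji}}{J_i-J_j}\,dx+o(\tau^{-1}),
\end{align*}
because the normalized exponentials form an approximate identity in $L^2$. Only $j\in\cN$ contributes, and then $V_{ij}V_{ji}=|V_{ij}|^2$.

For $\tilde\Delta$ the sum runs over $i\le p<j$. Only $i\in\cN$ contributes, and then $V_{ij}V_{ji}=-|V_{ij}|^2$. Subtracting, we get
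\begin{equation}\label{asy}
-\tau\ln|S(i\tau)|\to E .
\end{equation}

The canonical factorization of a bounded analytic function \cite[Chapter II]{Gar} gives (\ref{rep}) with $\nu\ge0$, $\int(1+s^2)^{-1}d\nu<\infty$, and an extra term $b_0\im\lambda$ with $b_0\ge0$. Multiply it by $\tau$ at $\lambda=i\tau$, and put $\tau_j=\im\lambda_j$. All terms are non-negative. The $j$-th term of the sum tends to $2\tau_j$, and the integral term increases to $\nu(\R)$.

By (\ref{asy}) and Fatou's lemma, $b_0=0$ and $2\sum\tau_j+\nu(\R)\le E$. For $\tau>E$ the $j$-th term is at most $2\tau^2\tau_j/(\tau-\tau_j)^2\le8\tau_j$. Dominated convergence now gives (\ref{sum}).

\item The function $\ell(s)=\ln\frac{\tau+s}{\tau-s}$ is convex on $[0,\tau)$ and vanishes at $0$, so it is superadditive. Also $\ell(s)\ge2s/\tau$. By (\ref{rep}) and (\ref{sum}),
\[
-\ln|S(\lambda)|\le\sum_j\ell(\tau_j)+\ell(\nu(\R)/2)\le\ell(E/2).
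\]
Thus $|S|\ge(\tau-E/2)/(2\tau)$, and the claim follows from (\ref{res}). $\blacksquare$
\end{enumerate}

{\bf Remark 1.} The power of $|S|$ in (\ref{res}) cannot be lowered, since $R$ has a pole at a simple zero of $S$. The identification of the non-real spectrum with the zeroes of $\Delta$ works in both half-planes and uses no symmetry of $V$. It therefore also holds for the Hermitian matrix $Q$ as written in \cite{GG1}.
\medskip

We now show that, among constant boundary conditions, C.1 cannot be relaxed.

\medskip
{\bf Theorem 2.} {\it Let $Q$ be bounded, with $Q-Q_\pm\in L^2(\R_\pm)$ for some constant matrices $Q_\pm$. The non-real spectrum of $L$ consists of isolated eigenvalues of finite multiplicity if and only if $(Q_\pm)_{ij}=0$ for all $i\in\cN$, $j\in\cP$.}

\medskip
{\bf Proof:} Sufficiency follows from Theorem 1. For necessity consider $U_+=[J,Q_+]$; the other end is treated in the same way.

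Suppose that $(\lambda J-U_+)v=\mu v$ with $v\neq0$, $\lambda\in\C_+$ and $\mu\in\R$. Then $m^{-1/2}\varphi(x/m)e^{-i\mu x}v$ is a weakly null sequence of constant norm whose image under $L(\lambda)$ tends to zero. So $L(\lambda)$ is not Fredholm, contrary to the hypothesis. Hence for $\lambda\in\C_+$ no eigenvalue $\mu$ of $\lambda J-U_+$ is real.

No eigenvalue has $\im\mu=c\tau$ either, because the eigenvalue equation implies
\[
(\im\mu-c\tau)\,v^\dag Bv=\tau\,v^\dag Kv>0 .
\]
So the number of eigenvalues in the strip $c\tau<\im\mu<0$ is constant on $\C_+$, and their sum $s(\lambda)$ is analytic. Moreover $|\im s|\le n|c|\tau$ and $s=O(1+|\lambda|)$. By Schwarz reflection and Liouville's theorem, $s$ is a polynomial of degree at most one.

As $\lambda\to i\infty$, the eigenvalues are
\[
\mu_i=\lambda J_i+\frac1\lambda\sum_{j\ne i}\frac{(U_+)_{ij}(U_+)_{ji}}{J_i-J_j}+O(\lambda^{-2}),
\]
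and those in the strip have $i\in\cN$. In their sum the terms with $j\in\cN$ cancel. By (\ref{red}) the remaining terms all have the same sign:
\[
s(\lambda)=\sigma\lambda-\frac1\lambda\sum_{i\in\cN,\;j\in\cP}|J_i-J_j|\,|(Q_+)_{ij}|^2+O(\lambda^{-2}).
\]
The coefficient of $1/\lambda$ must vanish. $\blacksquare$
\medskip

For (\ref{Q3}) with $J_2<0$, the wave $q_3$ may thus have arbitrary limits, even of different moduli. A non-zero limit of $q_1$ or $q_2$, as proposed at the end of \cite{GG1}, creates non-real essential spectrum. So does a non-zero limit of $q_3$ when $B=\mathbf 1$.

\section{The end-points of the lacuna}

We return to (\ref{Q3}) with $J_2<0$. Let $Q_\pm$ be the limits given by (\ref{bc}) with $\rho>0$, and put $U_\pm=[J,Q_\pm]$.

\medskip
{\bf Condition C.2} $Q$ is bounded and $\int_{\R_\pm}(1+|x|)\,|Q-Q_\pm|\,dx<\infty$.
\medskip

This implies C.1. Let $\Omega$ be the $\lambda$-plane cut along $(-\infty,-2\rho]$ and $[2\rho,\infty)$, and let $\bar\Omega$ include both banks of the cuts. On $\Omega$ put
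\[
\omega=\sqrt{4\rho^2-\lambda^2},\quad\re\omega>0,\qquad\zeta=\frac{\lambda+i\omega}{2\rho}.
\]
Then $\lambda=\rho(\zeta+1/\zeta)$, $\im\zeta>0$ and $\re\omega\ge|\im\lambda|$. With $\gamma=(J_1+J_3)/2$ and $h=(J_1-J_3)/2$, the matrix $\lambda J-U_\pm$ has the eigenvalues and eigenvectors
\begin{align*}
\mu_1&=\gamma\lambda+ih\omega,&v_1^\pm&=(\zeta^{1/2}e^{i\phi_\pm/2},\,0,\,\zeta^{-1/2}e^{-i\phi_\pm/2})^T,\\
\mu_2&=J_2\lambda,&v_2^\pm&=e_2,\\
\mu_3&=\gamma\lambda-ih\omega,&v_3^\pm&=(\zeta^{-1/2}e^{i\phi_\pm/2},\,0,\,\zeta^{1/2}e^{-i\phi_\pm/2})^T .
\end{align*}
Since $|J_2-\gamma|<h$, we have $\im\mu_1\ge\im\mu_2\ge\im\mu_3$ on $\bar\Omega$.

Let $\Psi_{\pm,j}$ be the Jost solutions with $e^{i\mu_jx}\Psi_{\pm,j}\to v_j^\pm$ as $x\to\pm\infty$. Put $f_-=\Psi_{-,1}$ and $f_+=\Psi_{+,3}$. The function $\eta=e^{i\mu_3x}f_+$ is defined by
\begin{equation}\label{volt}
\eta(x)=v_3^+-i\int_x^\infty\Gamma(y-x)(U(y)-U_+)\eta(y)\,dy,
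\end{equation}
\begin{equation}\label{Gam}
\Gamma(s)=e^{i(\lambda J-U_+-\mu_3)s}=1-P_2+e^{i(\mu_2-\mu_3)s}P_2+(e^{-2h\omega s}-1)P_1 .
\end{equation}
Here $P_j$ is the eigenprojector onto $v_j^+$, so $P_2=e_2e_2^\dag$ and $P_1=O(1/\omega)$.

It follows that $\Gamma(s)=O(1+s)$ for $s\ge0$, locally uniformly on $\bar\Omega$. So under C.2 the Volterra series converges and $\eta$ is bounded for $x\ge0$. The solution $f_+$ is analytic in $\Omega$, continuous on $\bar\Omega$, and continuous with respect to the potential in the weighted $L^1$ norm. The same holds for $f_-$.

On the cuts all $\mu_j$ are real, and the same argument shows that $\Psi_{\pm,2}$ exist and are continuous up to the end-points. For $\lambda>2\rho$ on the upper bank, $\Psi_{-,3}=f_-(\lambda-i0)$ and $\Psi_{+,1}=f_+(\lambda-i0)$. Complex conjugation replaces $(Q,\lambda)$ by $(-Q^*,-\lambda^*)$, so it suffices to study the end-point $2\rho$.

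If $g$ and $\psi$ are solutions at $\lambda_1$ and $\lambda$ respectively, then
\begin{equation}\label{wr}
(g^\dag B\psi)'=-i(\lambda-\lambda_1^*)\,g^\dag BJ\psi .
\end{equation}
Hence the functions
\[
W(\lambda)=-i\rho\,f_+(x,\lambda^*)^\dag Bf_-(x,\lambda),\qquad W^\sharp(\lambda)=W(\lambda^*)^*
\]
do not depend on $x$. They are analytic in $\Omega$ and continuous on $\bar\Omega$. On the upper bank of $\lambda>2\rho$ we have $\Psi_\pm^\dag B\Psi_\pm=\diag(i\omega/\rho,1,-i\omega/\rho)$. So the scattering matrix is
\begin{equation}\label{cT}
\cT=\Psi_+^{-1}\Psi_-=\diag\Big(\frac{-i\rho}\omega,\,1,\,\frac{i\rho}\omega\Big)\Psi_+^\dag B\Psi_-,\qquad\cT_{11}=\frac W\omega,\qquad\det\cT=1 .
\end{equation}

Condition C.2 does not allow one to differentiate (\ref{volt}) in $\omega$ at $\omega=0$. Nevertheless the directions of $f_\pm$ are differentiable there. For the Schr\"odinger operator the corresponding difficulty was overcome by Klaus \cite{Kl}.

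\medskip
{\bf Lemma 5.} {\it As $\lambda\to2\rho$ in $\bar\Omega$,
\[
f_\pm(0,\lambda)=c_\pm(\lambda)f_\pm(0,2\rho)+\omega\,n_\pm+o(\omega),
\]
where the scalars $c_\pm$ tend to $1$, and $n_\pm$ are constant vectors with $f_\pm(0,2\rho)^\dag Bn_\pm=\mp i/(2\rho)$.}

\medskip
{\bf Proof:} We treat $f_+$; for $f_-$ one reverses $x$ and replaces $v_3^+$ by $v_1^-$. Let $v$ be the common value of $v_1^+$ and $v_3^+$ at $2\rho$, and put $N(\xi)=|v^\dag B\xi|+|\xi_2|$. The kernel of this seminorm is $\C v$, and $v^\dag Bv=0$. Therefore
\begin{equation}\label{N}
|\xi^\dag B\xi'|\le{\rm const}\,\big(N(\xi)|\xi'|+|\xi|N(\xi')\big).
\end{equation}
Both $N(v_1^+)$ and $N(v_3^+)$ are $O(\omega)$. By (\ref{Gam}), $N(\Gamma(s)\xi)\le{\rm const}\,|\xi|$ uniformly in $s\ge0$. Put $\epsilon(x)=\int_x^\infty(1+y)|U-U_+|\,dy$. Then (\ref{volt}) gives, uniformly for $x\ge1$ and $\lambda$ near $2\rho$,
\begin{equation}\label{rem}
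f_+=e^{-i\mu_3x}(v_3^++r),\qquad|r|=O(\epsilon(x)),\qquad N(r)=O(\epsilon(x)/x).
\end{equation}

Let $g$ be $f_+(\cdot,2\rho)$ or $\Psi_{+,2}(\cdot,2\rho)$. Then $g=e^{-i\mu x}(u+r_g)$, where $\mu$ is real, $u$ is $v$ or $e_2$ respectively, and $r_g$ obeys the bounds (\ref{rem}). Fix $\delta\in(0,1)$ and put $X=\delta/|\omega|$. From $|u^\dag Br|\le N(r)$, (\ref{N}) and (\ref{rem}) we get
\[
(g^\dag Bf_+)(X)=e^{i(\mu-\mu_3)X}\Big[u^\dag Bv_3^++O\big(\epsilon(X)|\omega|/\delta\big)\Big].
\]
For $u=e_2$ the exponential is bounded and $u^\dag Bv_3^+=0$. For $u=v$ the exponential is $1+O(\delta)$, and
\[
u^\dag Bv_3^+=\zeta^{-1/2}-\zeta^{1/2}=-\frac{i\omega}{2\rho}+O(\omega^2).
\]
Both $g$ and $f_+$ are uniformly bounded on $[0,X]$, and $\lambda-2\rho=O(\omega^2)$. By (\ref{wr}), the values of $g^\dag Bf_+$ at $0$ and at $X$ differ by $O(\delta|\omega|)$.

Let $\omega\to0$ and then $\delta\to0$. We find that $\omega^{-1}g(0)^\dag Bf_+(0,\lambda)$ tends to $-i/(2\rho)$ for $u=v$, and to $0$ for $u=e_2$. The two functionals $g(0)^\dag B$ are independent and both annihilate $f_+(0,2\rho)$. So they are coordinates on $\C^3/\C f_+(0,2\rho)$, and the expansion follows. Finally, $c_+\to1$ by continuity of $f_+$. $\blacksquare$

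\medskip
{\bf Theorem 3.} {\it Let $Q$ satisfy C.2. Then
\begin{enumerate}
\item $W$ has no zeroes in $\C_-$, and $S=W/W^\sharp$ in $\C_+$;
\item the real eigenvalues of $L$ are exactly the zeroes of $W$ in $(-2\rho,2\rho)$, and these zeroes are simple;
\item if $W(2\rho)\ne0$, then as $\lambda\downarrow2\rho$,
\[
\omega\,\cT\to\begin{pmatrix}1\\0\\-1\end{pmatrix}\big(W(2\rho),\;W_1,\;W(2\rho)\big)
\]
for some $W_1\in\C$. In particular, $\cT_{21}/\cT_{11}\to0$ and $\cT_{31}/\cT_{11}\to-1$;
\item if $W(2\rho)=0$, then $f_-(\cdot,2\rho)=bf_+(\cdot,2\rho)$ with $b\ne0$. Put $b_\pm=(b\pm1/b^*)/2$, so that $|b_+|\ge1$. Then $W=b_+\omega+o(\omega)$ as $\lambda\to2\rho$ in $\bar\Omega$, and as $\lambda\downarrow2\rho$,
\[
\cT\to\begin{pmatrix}b_+&t_{12}&b_-\\0&b^*/b&0\\b_-&t_{32}&b_+\end{pmatrix}
\]
for some $t_{12},t_{32}\in\C$;
\item $L$ has finitely many real eigenvalues. Some complex neighbourhood of $[-2\rho,2\rho]$ contains no other eigenvalues, and $\|R(\lambda)\|\le2C/|\im\lambda|$ for the non-real $\lambda$ in it.
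\end{enumerate}}

{\bf Proof:}
\begin{enumerate}
\item Let $f^0_\pm$ and $W_0$ correspond to the same $q_3$ and to $q_1=q_2=0$. In that case $f^0_\pm(\lambda^*)$ is obtained from $e^{-2i\gamma\lambda^*x}f^0_\pm(\lambda)^*$ by exchanging the first and third components, as both solve the same equation with the same asymptotics. Hence
\[
f^0_\pm(\lambda^*)^\dag B\xi=e^{2i\gamma\lambda x}\big(f^0_{\pm,3}\,\xi_1-f^0_{\pm,1}\,\xi_3\big).
\]
It follows that $W_0^\sharp=W_0$, and that $W_0$ is a multiple of the Wronskian of $f_-^0$ and $f_+^0$. For $\lambda\in\C_+$ these solutions span $D_-$ and $D_+$, so $W_0\ne0$.

If $V$ has compact support, take $\psi_0=(f_-^0,u_2,f_+^0)$ in Section 2. Evaluating $W$ for $x>x_0$ and $W^\sharp$ for $x<-x_0$ gives $W=T_{11}W_0$ and $W^\sharp=(T^{-1})_{33}W_0=m_2W_0$. By Lemma 2(b),
\[
W=\Delta W_0,\qquad W^\sharp=\tilde\Delta W_0 .
\]
These identities extend to C.2 by cutting off $V$ and passing to the limit. It remains to recall that $\tilde\Delta\ne0$.

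\item For real $\lambda$ the product $g^\dag B\psi$ of two solutions is constant. So the form $B$ vanishes identically on the space of solutions in $L^2(\R_+)$, and likewise for $\R_-$. Since $B$ has signature $(2,1)$, a subspace on which it vanishes has dimension at most one.

For $|\lambda|<2\rho$ these two spaces are therefore $\C f_+$ and $\C f_-$. For $|\lambda|\le2\rho$ we have $F_{f_\pm}=0$. By the same dimension bound, $W(\lambda)=0$ holds exactly when $f_-=bf_+$ for some $b\ne0$. At such a point of the open lacuna, differentiating (\ref{wr}) in the spectral parameter and integrating over the two half-lines gives
\[
W'(\lambda)=-\rho\int f_+^\dag BJf_-\,dx=-\rho b\int f_+^\dag Kf_+\,dx\ne0 .
\]
The boundary terms vanish because $\partial_\lambda f_\pm$ decay exponentially at $\pm\infty$, by Cauchy's estimates.

For $|\lambda|\ge2\rho$, an $L^2$ solution is $B$-orthogonal to all $\Psi_{+,j}$, since these are bounded on $\R_+$. If $|\lambda|>2\rho$, it is therefore zero. At an end-point it is a combination of $f_+$ and $\Psi_{+,2}$, and no non-zero combination lies in $L^2(\R_+)$.

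\item The matrices $\Psi_\pm$ are continuous at $2\rho$, where their first and third columns both equal $f_\pm$. The claim follows from (\ref{cT}).

\item The relation $f_-=bf_+$ was obtained in item 2. Let $\lambda',\lambda''\to2\rho$ in $\bar\Omega$ with $|\omega'|=|\omega''|$. Since $F_{f_+}=0$ at $2\rho$, Lemma 5 gives
\[
-i\rho\,f_+(0,\lambda')^\dag Bf_-(0,\lambda'')=\tfrac12\big(b\,\omega'^*+\omega''/b^*\big)+o(\omega'').
\]
The choice $\lambda'=\lambda^*$, $\lambda''=\lambda$ gives the expansion of $W$. The four choices of banks $\lambda\pm i0$ give the corner entries of $\cT$.

The middle row of (\ref{cT}) is continuous, and its outer entries tend to $b\,\Psi_{+,2}^\dag Bf_+=0$. On both banks $f_-^\dag B\Psi_{-,2}=0$. So in $\cT_{12}$ and $\cT_{32}$ we may replace $f_+$ by $f_+-c_+(bc_-)^{-1}f_-$. By Lemma 5, the value of this vector at $x=0$, divided by $\omega$, has a limit. Hence so do $\cT_{12}$ and $\cT_{32}$. The limit of $\cT_{22}$ follows from $\det\cT=1$ and $b_+^2-b_-^2=b/b^*$.

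\item By items 3 and 4, $W$ has no zeroes in a punctured neighbourhood of either end-point. Its zeroes are isolated in $\Omega$, so finitely many lie in the lacuna, and these cancel in $W/W^\sharp$. At $2\rho$ this quotient tends to $W(2\rho)/W(2\rho)^*$ or to $b/b^*$, and similarly at $-2\rho$. Thus $S$ extends continuously to $[-2\rho,2\rho]$ with modulus one. Hence $|S|\ge1/2$ nearby, and (\ref{res}) applies. $\blacksquare$
\end{enumerate}

{\bf Remark 2.} Adding a real constant to $J$ multiplies all solutions by a common exponential, and leaves $W$, $\cT$ and the real eigenvalues unchanged. So items 2--4 and the finiteness of the set of real eigenvalues also hold in the self-adjoint case $J_2>0$.

\medskip
{\bf Remark 3.} The first moment in C.2 cannot be replaced by a moment of lower order. Take $q_1=q_2=0$ and $q_3=\rho-A/(1+x^2)$, for which all moments of order less than one are finite. After removing the factor $e^{-i\gamma\lambda x}$, the $\cP$-block is the eigenvalue problem for the Dirac operator $ih^{-1}\sigma_3\partial_x+2q_3\sigma_1$, where $\sigma_j$ are the Pauli matrices. Its square splits into the operators $-h^{-2}\partial_x^2+4q_3^2\pm2q_3'/h$, whose potentials are $4\rho^2-8\rho Ax^{-2}+O(|x|^{-3})$. By Kneser's criterion, the lacuna contains infinitely many eigenvalues when $32\rho Ah^2>1$.

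\section{Conserved quantities}

By Proposition 1 and (\ref{rep}), each $\lambda_j$ and the measure $\nu$ are integrals of motion. For the 3-wave equations, (\ref{sum}) splits a Manley--Rowe integral into a soliton part and a radiation part:
\[
\int_\R(a_1|q_1|^2+a_2|q_2|^2)\,dx=2\sum_j\im\lambda_j+\nu(\R).
\]
No regularization is needed, because $q_3$ does not appear. Under C.2 the function $S$ is analytic and unimodular on the open lacuna, so $\nu$ is supported in $|\lambda|\ge2\rho$.

The radiation part can vanish. We show this by one step of the Zakharov--Shabat dressing \cite{NMPZ}. On a constant background it produces solitons with two bright components and a dark one, of a known type \cite{DCBW}.

\medskip
{\bf Proposition 2.} {\it For all $J$, $p>k$ and $\lambda\in\C_+$ there is a potential satisfying C.1 for which $\lambda$ is an eigenvalue and $E=2\im\lambda$. For (\ref{Q3}) it can be chosen to satisfy C.2 with any prescribed $\rho$.}

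\medskip
{\bf Proof:} Start from a bounded $Q$ with $V=0$. Take non-zero solutions $w_1\in D_-$ and $w_2\in\spn u_2$. Put
\[
w=w_1+w_2,\qquad F=F_w=F_{w_1}+|w_2|^2>0,\qquad\Pi=ww^\dag B/F .
\]
Let $\hat Q$ be the off-diagonal part of $Q-2i\tau\Pi$; it satisfies (\ref{red}). From $F'=2\tau w^\dag BJw$ and $\Pi w=w$ we get
\[
\big(i\partial_x+U-2i\tau[J,\Pi]-\lambda^*J\big)(w/F)=0 .
\]
We have $F_{w_1}=2\tau\int_{-\infty}^xw_1^\dag|J|w_1\,dy$. Since $U$ is bounded, Gronwall's inequality gives $|w_1|^2\le{\rm const}\,F_{w_1}$. So $\hat Q$ is bounded and $|w/F|^2\le{\rm const}/F$.

By (\ref{flux}), $(\ln F_{w_1})'\ge2\tau J_k>0$. Together with (\ref{mid}) this shows that $F$ grows exponentially at both ends, and that $F_{w_1}/F$ runs from $0$ to $1$. Hence $\lambda^*$ is an eigenvalue for $\hat Q$. Next,
\[
\Big(\frac{F_{w_1}}F\Big)'=\frac{2\tau}{F^2}\sum_{i\in\cN,\,j\in\cP}|J_i-J_j|\,|(w_2)_i|^2|(w_1)_j|^2=\frac1{2\tau}\sum_{i\in\cN,\,j\in\cP}|J_i-J_j|\,|\hat Q_{ij}|^2 .
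\]
Integration gives $E=2\tau$. So C.1 holds, and $\lambda$ is an eigenvalue by Theorem 1.

For (\ref{Q3}) take $q_3=\rho e^{i\phi_-}$ and $w_1=e^{-i\mu_1x}v_1^-$. Then $\hat Q$ approaches its limits exponentially, and $\hat q_3\to\rho e^{i\phi_-}$ as $x\to-\infty$. Since $\tau=\rho(1-|\zeta|^{-2})\im\zeta$, the limit of $\hat q_3$ at $+\infty$ is
\[
\rho e^{i\phi_-}+\frac{2i\tau\zeta e^{i\phi_-}}{|\zeta|^2-1}=\rho e^{i\phi_-}\,\frac\zeta{\zeta^*},
\]
which has modulus $\rho$. $\blacksquare$

\section{Conclusions}

We have extended the spectral theorem of \cite{GG1} to all non-explosive $N$-wave Lax operators with a bounded background and a square integrable coupling. The extension needs no smoothness and no assumption on the zeroes. It includes a resolvent estimate and an optimal eigenvalue bound whose constants do not depend on the background. Among constant boundary conditions it covers exactly those with discrete non-real spectrum. For the boundary conditions (\ref{bc}), only two kinds of behaviour occur at the end-points, and eigenvalues cannot accumulate at the closed lacuna.

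Several questions remain open. We have not treated the inverse problem. Theorem 3 does not exclude accumulation of eigenvalues at real points with $|\lambda|>2\rho$, although (\ref{sum}) limits its rate. The explosive reductions need a different method, since for them $B(J-c)$ is never definite.

\end{document}
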